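# Remarks on the maximal temperature of non-uniform black D$p$-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Roy found that the charge $Q$ and temperature $T$ of a translationally invariant black D$p$-brane obey an upper bound on $QT^{7-p}$ when $p\le5$. We prove, for $1\le p\le5$, that the same bound with the same constant holds for every static black D$p$-brane on a torus which is spherically symmetric in the transverse space. The fields may depend on all the worldvolume coordinates and need not be close to a known solution. Hence no non-uniform brane of this kind is hotter than the hottest uniform one. For five-branes the limit is the Hagedorn temperature. The proof also covers M2- and M5-branes, and it bounds the flux of non-uniform static bubbles of nothing.

---

Black D$p$-branes [1] need not be uniform along their worldvolume. The uniform solutions can suffer from the Gregory–Laflamme instability [2], whose presence is correlated with a negative specific heat [3]. At its threshold there is a static mode, from which non-uniform solutions branch off. These have been constructed for neutral strings [4] and, perturbatively, for magnetically charged ones [5]. Horowitz and Maeda have also argued for strongly inhomogeneous branes near extremality [6]. None of these solutions is known in closed form.

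For the uniform family, Lu and Roy [7] showed that $QT^{7-p}$ is bounded above when $p\le5$. The corresponding bound for static bubbles appears in [8], and uniform branes in a cavity were studied in [9]. These results are read off from the explicit solution, so they leave open whether a non-uniform phase exists above the maximal temperature. This does happen in a related problem: M5-branes distributed non-uniformly on a *transverse* circle can be hotter than the uniformly smeared ones [10].

Here we show that non-uniformity along the worldvolume never has this effect. Under the assumptions stated after (4), every static black D$p$-brane with $1\le p\le5$ satisfies
$$
QT^{7-p}\le\frac{\Omega_{8-p}}{2\kappa^2g_s}\,\frac{(7-p)^{8-p}\,(5-p)^{\frac{5-p}{2}}}{(4\pi)^{7-p}\,(6-p)^{\frac{6-p}{2}}},\tag{1}
$$
where $2\kappa^2=(2\pi)^7\alpha'^4$, $\Omega_{8-p}$ is the volume of the unit sphere, and $0^0=1$. The constant is that of [7] and is therefore optimal. To our knowledge no such bound was previously available for non-uniform branes. Visser's temperature bound [11] is similar in spirit, but its derivation uses a single radial coordinate.

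We will show that a brane violating (1) is surrounded by a stable hypersurface of prescribed mean curvature. The field equations then give this hypersurface a metric of positive scalar curvature, which its topology forbids. This use of stable hypersurfaces is due to Schoen and Yau [12] and Gromov [13], and in the non-variational case to Galloway and Schoen [14]. Our choice of mean curvature for $p=5$ is suggested by the conformal factor of Bunting and Masood-ul-Alam [15]. The main new ingredient is a choice for $p\le4$ which loses nothing on the hottest uniform brane.

We use the notation
$$
m=7-p,\qquad n=m+1,\qquad \nu=\frac nm,\qquad \epsilon=\frac{m-2}{2m},
$$
and shift the dilaton $\phi$ to vanish at infinity. We work in the dual frame [16], whose metric is $e^{-2\phi/m}$ times the string metric. The uniform brane is
$$
ds^2=H^{-2\epsilon}(-f\,dt^2+d\vec x^{\,2})+H^{2/m}\Big(\frac{dr^2}{f}+r^2d\Omega_n^2\Big),\qquad e^{\phi}=H^{\frac{3-p}4},\tag{2}
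$$
with $f=1-r_0^m/r^m$ and $H=1+(1-f)\sinh^2\theta$. Writing $Q=\Omega_n q/(2\kappa^2g_s)$, it has
$$
q=m\,r_0^m\sinh\theta\cosh\theta,\qquad T=\frac{m}{4\pi r_0\cosh\theta}.\tag{3}
$$
It saturates (1) at $\sinh^2\theta=1/(m-2)$ for $p\le4$, and as $\theta\to\infty$ for $p=5$.

A general static brane with $SO(9-p)$ symmetry has
$$
ds^2=-e^{2a}dt^2+\gamma+e^{2\rho}d\Omega_n^2,\tag{4}
$$
where $\gamma$ is a metric on an oriented $(p+1)$-manifold $\mathcal M$, and $a,\rho,\phi$ are smooth functions on its interior. Our assumptions are as follows.

* The only form field is the flux $q>0$ through $S^n$, completed self-dually for $p=3$.
* The boundary $\partial\mathcal M$ is a compact regular horizon. There $e^a=0$ and $|\nabla e^a|=2\pi T$, while the extrinsic curvature and the normal derivatives of $\rho,\phi$ vanish.
* Outside a compact set, $\gamma$ approaches in $C^1$ the product of a half-line and a flat torus $\mathbb T^p$. At infinity $\rho\to\infty$, while $a$, $\phi$ and the gradients of $a,\rho,\phi$ tend to zero.
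* The projection onto this torus extends continuously over $\mathcal M$. This is automatic for the brane topology $\mathcal M=[0,\infty)\times\mathbb T^p$.

Define
$$
w=a+n\rho+\tfrac{2(p-3)}m\phi,\quad L=\nabla^2+\nabla w\cdot\nabla,\quad W=q^2e^{-2n\rho},\quad G=da^2+n\,d\rho^2+\tfrac{8\epsilon}{m}d\phi^2 .
$$
The supergravity equations reduce to
$$
La=\epsilon W,\qquad L\rho=me^{-2\rho}-\frac Wm,\qquad L\phi=\frac{p-3}4W,\qquad {\rm Ric}_\gamma-\nabla\nabla w=G-\epsilon W\gamma.\tag{5}
$$
The first equation and the maximum principle give $a\le0$.

Let $\Sigma\subset\mathcal M$ be a hypersurface with outward unit normal $\mathbf n$, extrinsic curvature $K$ and scalar curvature $R_\Sigma$. A prime denotes the normal derivative, $D$ is the tangential derivative, and $\Theta={\rm tr}K+w'$. The Gauss equation and (5) give
$$
R_\Sigma-2D^2w-|Dw|^2-{\rm tr}_\Sigma G=\Theta^2-|K|^2-G_{\mathbf{nn}}-\mathcal V,\qquad \mathcal V=nm\,e^{-2\rho}-\tfrac12W.\tag{6}
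$$
Under a displacement $\varphi\,\mathbf n$ we have, with $L_\Sigma=D^2+Dw\cdot D$ and any function $\chi$,
$$
\begin{aligned}
\delta\Theta&=-L_\Sigma\varphi-\varphi\,(|K|^2+G_{\mathbf{nn}}-\epsilon W),\\
\delta\chi'&=\varphi\,(L\chi-\Theta\chi'-L_\Sigma\chi)-D\varphi\cdot D\chi .
\end{aligned}\tag{7}
$$
We will consider hypersurfaces on which
$$
\mathcal B=A\,\Theta-E\,\rho'-\Lambda\,a'+\mu,\qquad E=n(A-1),\tag{8}
$$
vanishes. The functions $A(a)>0$, $\Lambda(a)$ and $\mu(a,\rho)$ will be chosen below.

For $\varphi=e^l$ and a constant $c>0$, set $cU=A\,Dl-E\,D\rho-\Lambda\,Da$ and $\Psi=Dw+U$. Using (7) together with $c/2$ times (6), we obtain
$$
\varphi^{-1}\delta\mathcal B=\frac c2\left(R_\Sigma-2D\cdot\Psi-|\Psi|^2-\mathcal T\right)+\mathcal N,\tag{9}
$$
where
$$
\mathcal T={\rm tr}_\Sigma G-|U|^2+2U\cdot Dl-\frac2c\,Da\cdot\big[A_a(Dl-nD\rho)-\Lambda_aDa\big],\tag{10}
$$
$$
\begin{aligned}
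\mathcal N={}&-\Big(A-\frac c2\Big)(|K|^2+G_{\mathbf{nn}})-\frac c2\Theta^2+\Theta(E\rho'+\Lambda a')+a'\big[A_a(\Theta-n\rho')-\Lambda_aa'\big]\\
&+\mu'+\frac c2\mathcal V+(A-\Lambda)\epsilon W-E\,L\rho ,
\end{aligned}\tag{11}
$$
and the subscript $a$ means $d/da$.

We claim that the following three conditions cannot all hold.

1. $\mathcal B<0$ on level sets of $a$ near the horizon, and $\mathcal B>0$ on distant tori.
2. $\mathcal N<0$ wherever $\mathcal B=0$.
3. $\mathcal T\ge0$ for all values of the tangential gradients.

As shown next, condition 1 produces a closed hypersurface $\Sigma$, homologous to a distant torus, on which $\mathcal B=0$ and $\delta\mathcal B\ge0$ for some $\varphi>0$. Conditions 2 and 3 then give $R_\Sigma>2D\cdot\Psi+|\Psi|^2$. Integration by parts yields
$$
\int_\Sigma\left(4|D\chi|^2+R_\Sigma\chi^2\right)>0\qquad\text{for all }\chi\not\equiv0.\tag{12}
$$
Some component of $\Sigma$ maps to $\mathbb T^p$ with non-zero degree. For $p=1$, a constant $\chi$ on this component contradicts (12). For $p=2$ it does so by the Gauss–Bonnet theorem. For $p\ge3$, (12) makes the conformal Laplacian positive, so the component carries a metric of positive scalar curvature. By [12], no closed oriented manifold of dimension at most seven with a map of non-zero degree to a torus has such a metric.

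To construct $\Sigma$ we adapt the blow-up method of Andersson, Metzger and Eichmair [17]. Let $\Omega$ be the compact region between two hypersurfaces as in condition 1. The quantity $\mathcal H=\mathcal B/A$ has the form ${\rm tr}K+V\cdot\mathbf n+h$ for a vector field $V$ and a function $h$. Extend $\gamma,V,h$ to a closed manifold $\hat\Omega\supset\Omega$, and then trivially to $\hat\Omega\times\mathbb R$. For small $\tau>0$ we solve
$$
\mathcal H[{\rm graph}\,F]+\tau F=0,\tag{13}
$$
using the upward normal.

The maximum principle gives $|\tau F|\le\sup|h|$. Let $\mathcal J$ be the linearization of $\mathcal H$ under normal displacements. Translating the graph vertically shows that $\omega=(1+|\nabla F|^2)^{-1/2}$ obeys
$$
\mathcal J\omega=\tau(1-\omega^2).\tag{14}
$$
The zeroth order coefficient of $\mathcal J$ is $-|K|^2$ plus a bounded function. Evaluating (14) at the minimum of $\omega$ therefore gives $\omega\ge{\rm const}\cdot\tau$. These two estimates allow (13) to be solved by the continuity method, starting from $h=0$, $F=0$.

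Let $d$ be the signed distance from the inner boundary, positive in $\Omega$. For small $d_0,\sigma>0$, the level sets of $d$ in the collar $|d|\le d_0$ have $\mathcal H\le-3\sigma$. For large fixed $k$, the graph of $F_-=\sigma/\tau+k\ln(d_0^2-d^2)$ is nearly vertical over $d\ge d_0/3$ and has $\mathcal H\le-2\sigma$ there. Elsewhere its curvature is bounded, so we can arrange the same inequality by lowering $h$, leaving $h$ unchanged in $\Omega$ outside the collar. The maximum principle then gives $F\ge F_-$ for small $\tau$. In the same way we make $F\to-\infty$ at the rate $1/\tau$ in a collar of the outer boundary.

Since $\hat\Omega$ has finite volume, there are heights $|t_\tau|\le\tau^{-3/4}$ for which the volume of $\{|F-t_\tau|<\tau^{-1/2}\}$ tends to zero. Graphs of uniformly bounded mean curvature are uniformly almost minimizing boundaries. In ambient dimension at most seven, a subsequence of such boundaries converges locally in $C^{1,\alpha}$ to an embedded boundary (see the appendix of Eichmair's paper in [17]). This applies to the graphs of $F-t_\tau$ because $p+2\le7$, and elliptic regularity makes the convergence smooth. By the choice of $t_\tau$, the limit is a vertical cylinder with $\mathcal H=0$. Its cross-section $\Sigma$ in $\Omega$ avoids both collars and separates them.

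It remains to prove stability. On each component of $\Sigma\times\mathbb R$, normalize $\omega$ to one at a point. The normalized right side of (14) stays bounded and non-negative, so the Harnack inequality and the strong maximum principle give a limit $\psi>0$ with $(-\partial_t^2+\mathcal J_\Sigma)\psi\ge0$. Here $t$ is the vertical coordinate. The operator $\mathcal J_\Sigma$ and its adjoint have a common real principal eigenvalue $\ell$, with positive eigenfunctions $\varphi$ and $\varphi^*$ [18]. The positive function $I(t)=\int_\Sigma\varphi^*\psi$ satisfies $\partial_t^2I\le\ell I$ on the whole line, which is impossible for $\ell<0$. Thus $\delta\mathcal B=A\ell\varphi\ge0$, and the claim is proved.

Now suppose that a solution violates (1). Let $T_{\max}$ be the largest temperature that (1) allows for its charge. Choose $a_0>0$ and $T_*$ such that
$$
T_{\max}<T_*<T_1\equiv Te^{-a_0},
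$$
and put $N=e^{a-a_0}<1$. We will reach a contradiction by satisfying conditions 1–3.

We begin with $p=5$, where $\epsilon=0$. Take
$$
A=c=1,\qquad \Lambda=\frac{1+N}{1-N},\qquad \mu=4\pi T_*.\tag{15}
$$
Then $\mathcal B$ tends to $4\pi(T_*-T_1)<0$ at the horizon and to $\mu>0$ at infinity. Since $2\Lambda_a=\Lambda^2-1$, we have $\mathcal T\ge|U+\Lambda Da|^2$, and $2\mathcal N\le\mathcal V-\mu^2$ when $\mathcal B=0$. Maximizing over $\rho$ gives $\mathcal V\le8/q=(4\pi T_{\max})^2<\mu^2$. This proves (1) for $p=5$.

For $1\le p\le4$, that is $3\le m\le6$, we use as a reference the brane (2) with $\sinh^2\theta=1/(m-2)$ and temperature $T_*$. Its flux is smaller than $q$. We define $f\in(0,1)$ as a function of $a$ through the reference solution,
$$
N^2=fH^{-2\epsilon},\qquad H=\frac{m-1-f}{m-2},
$$
and write $R_*(f)$ for the radius of its sphere. A dot denotes $d/dz$, where $z=\frac12\ln f$. We take $c=7/4$ and set
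$$
v=\frac fH,\quad u=1-v,\quad A=1+\frac vm,\quad g=c-\frac{2v}m,\quad C=\frac{1+f}{1-f},\quad S=\frac{2\sqrt f}{1-f},\quad Y=v(1+C).\tag{16}
$$
Then $0<v<1$, $\dot a=A$ and $E=\nu v$. We also have
$$
\begin{gathered}
uC=1+\frac{mv}{m-2},\qquad \dot v=uY=2v\Big(1+\frac v{m-2}\Big),\\
\dot C=S^2=C^2-1=Y\Big(C+\frac1{2\epsilon}\Big),\qquad \dot S=CS,\qquad \dot Y=Y(2C-Y).
\end{gathered}\tag{17}
$$

For $\Lambda$ we take a solution of
$$
\dot\Lambda=\Lambda^2-gC\Lambda+g-1\tag{18}
$$
such that $\lambda=(\Lambda-C)/S$ satisfies
$$
\lambda_0\le\lambda\le\frac{7C}{4S},\qquad \lambda_0=g-\frac{u(1+3v)}{5m}=g_1+\frac{u(6+3u)}{5m},\qquad g_1=\frac74-\frac2m.\tag{19}
$$
To see that one exists, we check that the strip (19) is preserved as $z$ decreases. At the upper edge, $\Lambda=11C/4$, the right side of (18) exceeds $11S^2/4$ because $1<g\le7/4$.

For the lower edge, write (18) as $\dot\lambda=C(\lambda+1)(\lambda-g)-(C-S)(\lambda^2-g)$. We have $\lambda_0^2\ge2\lambda_0-1\ge g$ and $\dot\lambda_0=-6(2-v)uY/(5m)$, so it suffices that
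$$
(1+\lambda_0)(1+3v)\,uC-6(2-v)\,uY>0 .
$$
Divided by $u^4$, this is a quartic in $s=v/u$. For $m=3,4,5,6$ its coefficients are at least those of $2-2s-4s^2+5s^3+9s^4$. The latter is positive for $s\le1/2$, and for $s\ge1/2$ it is at least $2-2s+\frac34s^2>0$. Solutions started inside the strip at points tending to $z=0$ therefore have a subsequential limit obeying (19) for all $z<0$.

With $J=\Lambda-C+Y\ge S$, we complete the definition of $\mathcal B$ by
$$
\mu=M_0e_0+M_1e_1,\qquad e_0=\frac{m}{SR_*},\quad e_1=\frac{me^{-\rho}}{S},\quad M_0=uJ,\quad M_1=\nu(vJ-Y).\tag{20}
$$
At infinity $\mathcal B\to M_0e_0>0$. Near the horizon $a'=2\pi T_1/N+O(N)$ and $e_0=2\pi T_*/N+O(N)$, which gives
$$
\mathcal B=-2\pi(T_1-T_*)\,J/N+O(N).
$$
Since $J\ge S\ge2N$, condition 1 holds.

We turn to condition 3. In (10), drop the non-negative dilaton term and eliminate $Dl$ in favour of $U$. Minimizing over $D\rho$ leaves a quadratic form in $(U,Dz)$ with entries
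$$
\mathcal T_{UU}=\frac P{A^2},\qquad \mathcal T_{Uz}=\Lambda-\frac{\dot A(cA+E)}{cA^2},\qquad \mathcal T_{zz}=A^2+\frac2c(A\dot\Lambda-\dot A\Lambda)-\frac{n\dot A^2}{c^2A^2},
$$
where $P=2cA-A^2-E^2/n>0$. By (18) and $A\ge1$, its determinant multiplied by $cA$ is at least
$$
\mathcal D(\Lambda)=P\,(cA+2\Lambda^2-2gC\Lambda+2g-2)-cA\Lambda^2-2\dot A(c-A-E)\Lambda-\Big(c+2n-\frac nc\Big)\dot A^2.\tag{21}
$$
For $\Pi=\lambda S$ we have $\mathcal D(C+\Pi)=\alpha\Pi^2-2\beta C\Pi+\mathcal D(C)$, with
$$
\alpha=2P-cA>2,\qquad \beta=\big[cA-(2-g)P\big]+\frac{\dot A}C(c-A-E).
$$
With $y=v/m$, the square bracket is $\frac98-\frac{29}8y-3y^2+(\frac14+2y)(m+2)y^2$, which lies between $5/54$ and $9/8$. The other term lies between $-v/12$ and $1/4$, since $\dot A/C\le u/3$ and $\frac34-\frac53v\le c-A-E\le\frac34$. Hence
$$
0\le\beta_0\le\beta\le\alpha,\qquad \beta_0\equiv cA-(2-g)P-v/12 .
$$
Using $2C\Pi\le\Pi^2/\lambda_0+\lambda_0C^2$ and then $\Pi\ge\lambda_0S$, we find
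$$
\mathcal D(\Lambda)\ge\mathcal D\big((1+\lambda_0)C\big)-\lambda_0(\alpha\lambda_0-\beta_0)=u^6\sum_{k=0}^8d_ks^k.\tag{22}
$$
The middle expression is an explicit rational function of $v$. Substituting $v=s/(1+s)$ gives the following rational coefficients, shown to two decimals.

| $m$ | $d_0$ | $d_1$ | $d_2$ | $d_3$ | $d_4$ | $d_5$ | $d_6$ | $d_7$ | $d_8$ |
|---|---|---|---|---|---|---|---|---|---|
| 3 | 0.73 | 5.62 | 6.18 | −11.92 | 0.00 | 67.47 | 86.22 | 33.25 | 0.93 |
| 4 | 0.71 | 6.04 | 15.95 | 24.44 | 41.84 | 64.81 | 55.09 | 19.93 | 1.58 |
| 5 | 0.70 | 6.10 | 18.80 | 34.91 | 53.77 | 65.02 | 47.90 | 16.90 | 1.75 |
| 6 | 0.69 | 6.10 | 20.12 | 39.89 | 59.64 | 65.77 | 45.21 | 15.74 | 1.84 |

For $m\ge4$ every coefficient is positive. For $m=3$, note that $12s^3+s^4$ is at most $5s$ when $s\le1/2$ and at most $50s^5$ when $s\ge1/2$. So (22) is positive and condition 3 holds.

For condition 2, the last three terms of (11) combine into $\frac12\nu gS^2e_1^2-(\epsilon J+g/4)W$, and $A-c/2=1-g/2$ is positive. We use two lower bounds:
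$$
\begin{gathered}
|K|^2+\frac{8\epsilon}m\phi'^2\ge\frac{\epsilon}{1-\epsilon}(\Theta-a'-n\rho')^2\ge2yz'(\Theta-a'-n\rho')-\frac{1-\epsilon}{\epsilon}y^2z'^2,\\
\epsilon W>\dot A\,e_0^2\,(e_1/e_0)^{2n}\ge\dot A\,e_1\big[(2m+1)e_1-2me_0\big].
\end{gathered}\tag{23}
$$
The first follows from the Cauchy–Schwarz inequality. The second follows from the smaller flux of the reference brane and Bernoulli's inequality. We also have
$$
\mu'=z'e_0\big[\dot M_0-(C+Y/m)M_0\big]+e_1\big[z'(\dot M_1-CM_1)-M_1\rho'\big].
$$
Substituting these into (11) gives $\mathcal N<\mathcal Q$, where $\mathcal Q$ is a quadratic form in $\mathbf x=(\Theta,\rho',e_0,e_1,z')$. The quantity $\mathcal B$ is linear in $\mathbf x$.

On the surfaces of constant $r$ in the reference brane, $\mathbf x$ is proportional to
$$
\mathbf x_*=(C+Y/m,\ Y/m,\ 1,\ 1,\ 1).
$$
There $\mathcal B$ vanishes identically and (23) holds with equalities, so (9) gives $\mathcal Q(\mathbf x_*)=0$. Moreover
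$$
\partial_{\mathbf x}\mathcal Q\big|_{\mathbf x_*}=(\Lambda-gC-Y/m)\,\partial_{\mathbf x}\mathcal B.\tag{24}
$$
The $\Theta$ and $\rho'$ components of (24) follow from (16), (17) and (20). The $e_0$ and $e_1$ components also use (18), in the form $\dot J=J(\Lambda+C-Y-gC)-gY/(2\epsilon)$. The $z'$ component then follows by contracting with $\mathbf x_*$.

On the hyperplane $\mathcal B=0$, the form $\mathcal Q$ is therefore unchanged by adding a multiple of $\mathbf x_*$. We use this to set $z'=0$, which leaves
$$
\mathcal Q=-\frac c2\Theta^2+E\Theta\rho'-n\Big(1-\frac g2\Big)\rho'^2-M_1\rho'e_1+\frac{\nu g}2S^2e_1^2-\dot A\Big(J+\frac g{4\epsilon}\Big)e_1\big[(2m+1)e_1-2me_0\big].
$$
Eliminating $e_0$ by $\mathcal B=0$ and maximizing over $\Theta$ and $\rho'$ gives $\mathcal Q\le-\Delta\,S^2e_1^2$, with
$$
\Delta=\eta\Big[(A+\nu)\lambda-\Big(\frac um+\frac87A^2\Big)\eta-\Big(2\nu+\frac{16}7A^2\Big)\xi\Big]+\Big[\frac{(A+\nu)mgu}{4(m-1)}-\frac{\nu g}2-\frac87A^2\xi^2\Big]-\Gamma X^2.\tag{25}
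$$
Here $\eta=Y/S=v/\sqrt f$, so that $v\le\eta\le\sqrt v$, and
$$
\xi=\frac{mgu}{4(m-1)(\lambda+\eta)},\qquad X=v\lambda-u\eta-\Big(2-\frac87A\Big)v(\eta+\xi),
$$
$$
\Gamma=\frac{\nu}{\frac m2+4v-\frac87\nu v^2}\le\frac{56}{63+104v}.
$$

We must show that $\Delta\ge0$. From $\lambda+\eta\ge\lambda_0+v\ge\frac{20}{21}g(1+v/2)$ we get
$$
\xi\le\frac{k_mu}{1+v/2},\qquad k_m=\frac{21m}{80(m-1)}.
$$
Since $A\le1+v/2$ and $g\ge7u/4$, the second bracket in (25) is at least
$$
-\frac{\nu gv}2+u^2\Big[\frac{7(m+2)}{16m(m-1)}-\frac87k_m^2\Big]\ge-\frac{\nu gv}2\qquad(3\le m\le6).
$$
Next, $1-\eta\ge u/2$, $1-v/\eta\ge0$, and the sum of these two quantities is at least $u$. As $\frac87A^2>1$ and $\frac87A^2+\frac12\nu g>2$, it follows that
$$
\tfrac87A^2(1-\eta)+\tfrac12\nu g\,(1-v/\eta)\ge u .
$$
Inserting these estimates in (25) gives
$$
\frac\Delta\eta\ge\Big[\Delta_1+2(\lambda-\lambda_0)-\frac{\Gamma X^2}\eta\Big]+u\,\Delta_2(v),\tag{26}
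$$
where $\Delta_1=\frac32\nu g_1-\frac87\nu^2$ and
$$
\Delta_2(v)=1+\frac1m\Big[(A+\nu)\Big(\frac87+\frac{6+3u}5\Big)-\frac{15}4+\frac1m\Big]-k_m\,\frac{2\nu+\frac{16}7A^2}{1+v/2}.
$$
With $\Delta_3=\frac{56}{167}(g_1-\frac{10}{21})^2$, the values we need are, to three decimals:

| $m$ | $\Delta_1$ | $\Delta_3$ | $\Delta_2(0)$ | $\Delta_2(1)$ |
|---|---|---|---|---|
| 3 | 0.135 | 0.124 | 0.200 | 0.177 |
| 4 | 0.558 | 0.201 | 0.105 | 0.173 |
| 5 | 0.784 | 0.256 | 0.047 | 0.170 |
| 6 | 0.924 | 0.297 | 0.010 | 0.171 |

The function $\Delta_2$ is concave, so it is positive on $[0,1]$. For the bracket in (26) there are two cases.

If $X<0$, we use $\lambda_0-1\ge2u/5\ge\xi$ to obtain $X\ge-\eta+v(\lambda-\xi)\ge-\eta(1-\eta)$. Then
$$
\Gamma X^2/\eta\le\tfrac89\cdot\tfrac4{27}<0.132<\Delta_1 .
$$

If $X\ge0$, then (19) and $vC\le Y$ give $X\le v\lambda\le7\eta/4$. From $\eta\ge v$ and $2-\frac87A\ge\frac{10}{21}$ we also have
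$$
X\le X_0+v(\lambda-\lambda_0),\qquad X_0=v\Big(g_1-\frac{10}{21}\Big)\Big(1+\frac u7\Big).
$$
Now $X^2\le X_0^2+2X(X-X_0)$, while $\Gamma v\le\frac{56}{167}(1-u/3)$ and $(1-u/3)(1+u/7)^2\le1$. Therefore
$$
\frac{\Gamma X^2}\eta\le\Delta_3+\frac{196}{167}(\lambda-\lambda_0)<\Delta_1+2(\lambda-\lambda_0).
$$
In both cases $\Delta>0$. This establishes condition 2 and completes the proof of (1).

Several other systems are covered by the same proof. By S-duality, (1) applies to NS5-branes. For $N_5$ five-branes it reads $T\le1/(2\pi\sqrt{N_5\alpha'})$, the Hagedorn temperature of little string theory. M2- and M5-branes obey the metric equations in (5), as well as (6) and (23), with no dilaton and with $(p,m)=(2,6)$ and $(5,3)$ respectively. Their temperature is thus also bounded by that of the hottest uniform brane of the same charge. Finally, consider a static bubble of nothing whose shrinking circle is an isometry direction of asymptotic length $L_0$. After time is rotated into a direction of $\mathbb T^p$, it solves (5) with $T=1/L_0$. The maximal flux found in [8] therefore also bounds bubbles which are non-uniform in the remaining $p-1$ directions, under the same symmetry and topological assumptions.

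To summarize, the bound on $QT^{7-p}$ that Lu and Roy obtained from the explicit solution follows from the supergravity equations without any assumption of uniformity along the brane, for every size and shape of the torus. For $1\le p\le4$, the temperature at which the large and small branes merge is the highest that any static brane in this class can reach. For $p=5$ no such brane exceeds the limiting temperature of the uniform family, while for $p=6$ there is no bound even among uniform branes [7]. We have not shown that the uniform brane is the only solution attaining equality. Rotation, additional fluxes and the loss of transverse spherical symmetry also lie outside the argument.
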